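\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_{p}}
\newcommand{\Ei}{\mathcal{E}}
\newcommand{\DB}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\einf}{$E_\infty$}
\newcommand{\pc}[1]{#1^{\wedge}_{p}}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
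\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}
\makeatletter
\let\c@equation\c@thm
\makeatother

\begin{document}

\title{Cochains, Coefficients, and Homotopy Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the commutative rings $R$ for which the \einf{} $R$-algebra
of singular cochains is a complete invariant of finite type nilpotent
spaces. The ring of all algebraic integers is one of them. A finitely
generated ring is one of them exactly when some connected component of
its spectrum maps onto $\Spec\Z$.
\end{abstract}

\maketitle

\section*{Introduction}

How much of a space can be read from its cochains depends on the
coefficients. For finite type nilpotent spaces, rational cochains
determine the rationalization, by the theory of Quillen \cite{quillen}
and Sullivan \cite{sullivan}, and cochains over a field of
characteristic $p$ determine the $p$-completion, by work of Mandell
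\cite{padic}. In \cite{mandell}, Mandell proved that the \einf{} algebra
of integral cochains determines the weak homotopy type itself. Knowing
all the localizations and completions separately is not enough for this,
since inequivalent spaces can have the same ones.

Later work has mostly added structure to the cochains or relaxed the
hypotheses on the spaces. To\"en \cite{toen} proved the analogue of
Mandell's theorem for cosimplicial commutative rings. Horel \cite{horel},
Kubrak, Shuklin, and Zakharov \cite{ksz}, and Antieau \cite{antieau}
obtained fully faithful integral models by retaining binomial operations,
and Yuan \cite{yuan} obtained one over the sphere spectrum. Using
coalgebras, Bachmann and Burklund \cite{bb} removed the finite type
hypothesis in characteristic $p$, and Rivera, Wierstra, and Zeinalian
\cite{rwz} treated arbitrary fundamental groups.

Here we weaken the invariant instead. The \einf{} $R$-algebra
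$C^{*}(X;R)$ is obtained from the integral cochains by extension of
scalars, and we determine exactly when this extension loses no homotopy
types. For example, it loses none when $R$ is the ring $\bar\Z$ of all
algebraic integers.

Two notions enter the answer. A ring is \emph{binomial} if it is torsion
free and closed under the operations $\binom{x}{n}$. The inclusion of
binomial rings into commutative rings has a right adjoint
\[
\Bin(R)=\Hom(\Int(\Z),R),
\]
where $\Int(\Z)\subset\Q[x]$ is the ring of integer-valued polynomials
\cite{elliott}. For torsion free $R$, this is the largest binomial subring
of $R$. A \emph{countable torsor} is a faithfully flat affine
$\Z$-scheme $\cP$, with an action of a flat affine group scheme $\cG$, such
that $\cP\times\cG\to\cP\times\cP$ is an isomorphism and both coordinate
rings are countable.

\begin{main}
The following conditions on a commutative ring $R$ are equivalent.
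\begin{enumerate}
\item[(i)] Any two finite type nilpotent spaces whose cochains with
coefficients in $R$ are quasi-isomorphic as \einf{} $R$-algebras are weakly
equivalent.
\item[(ii)] Every countable torsor with a point over $\Bin(R)$ has a point
over $\Z$.
\end{enumerate}
When they fail, {\rm(i)} fails for a pair of simply connected spaces.
\end{main}

Finite type means that each integral homology group is finitely generated,
and nilpotent spaces need not be connected. When (i) holds we say that $R$
\emph{detects homotopy types}. Mandell's theorem is the case $R=\Z$, and it
formally implies the case of a ring with a homomorphism to $\Z$.
Condition (ii) holds much more often, because $\Bin(R)$ tends to be very
small.

\begin{theorem}\label{A}
Let $R$ be a commutative ring.
\begin{enumerate}
\item[(a)] Suppose that $R$ is a subring of $\bar\Q$, or a domain integral
over a finitely generated subring. Then $R$ detects homotopy types if and
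only if no prime number is invertible in $R$.
\item[(b)] Suppose that $R$ is finitely generated. Then $R$ detects homotopy
types if and only if some connected component of $\Spec R$ maps onto
$\Spec\Z$.
\end{enumerate}
In the negative cases there are counterexamples of the form
$S^{n}\cup e^{m}$.
\end{theorem}

Thus $\bar\Z$ and the ring of integers of every number field detect
homotopy types. This is not because such rings fail to split torsors:
Example~\ref{basic} gives a nontrivial torsor with a point over
$\Z[\frac{1+\sqrt5}{2}]$. In the other direction, finite generation in (b)
cannot be weakened to the noetherian condition. Example~\ref{pid} is a
countable principal ideal domain, with the same primes and the same residue
fields as $\Z$, that does not detect homotopy types.

The Main Theorem rests on a description, for each pair of spaces, of all
the rings over which their cochains agree. We write $X\simeq_{R}Y$ when
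$C^{*}(X;R)$ and $C^{*}(Y;R)$ are quasi-isomorphic \einf{} $R$-algebras.

\begin{theorem}\label{B}
For finite type nilpotent spaces $X$ and $Y$ there is a countable binomial
ring $A(X,Y)$ such that, for every commutative ring $R$,
\[
X\simeq_{R}Y\quad\Longleftrightarrow\quad
\text{there is a ring homomorphism }A(X,Y)\to R.
\]
If no prime is invertible in $A(X,Y)$, then $\Spec A(X,Y)$ is a countable
torsor.
\end{theorem}

The rings in Theorem~\ref{A}(a) with no invertible prime satisfy
$\Bin(R)=\Z$, and so do the connected finitely generated rings with no
invertible prime. For such rings the extension of scalars can be undone
functorially, even for spaces that are not nilpotent.

\begin{theorem}\label{C}
Suppose that $\Bin(R)=\Z$. On the $\infty$-category of \einf{} $R$-algebras
there are a functor $\Psi$ to \einf{} $\Z$-algebras and a contravariant
functor $U$ to spaces, with natural equivalences
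\[
\Psi(C^{*}(X;R))\simeq C^{*}(X;\Z),\qquad U(C^{*}(X;R))\simeq X.
\]
The first holds for all finite type $X$, and the second for all finite
type nilpotent $X$.
\end{theorem}

In particular, $C^{*}(-;\bar\Z)$ is faithful on the homotopy category of
finite type nilpotent spaces, and it is a complete invariant of diagrams of
such spaces. For $R=\Z$, the functor $U$ is a coherent counterpart of the
natural retraction on homotopy classes of maps in \cite{mandell}.

The proofs use Mandell's $p$-adic and integral theorems and the derived
binomial rings of \cite{ksz}. The description of the equivalences between
two spaces by algebraic groups and compact adelic subgroups goes back to
Sullivan \cite{sullivan} and Wilkerson \cite{wilkerson}. The closest
earlier uses of varying coefficient rings that we know are To\"en's study
of $\Spec\Int(\Z)$ in \cite{toen} and Horel's homotopy automorphism groups
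over binomial rings in \cite{horel}; see also Ekedahl \cite{ekedahl}. We
keep the finite type hypothesis throughout, and we make no claim about ring
spectra as coefficients.

\section{Outline of the Argument}\label{outline}

In this section we state four intermediate theorems, define $A(X,Y)$, and
deduce the Main Theorem.

Rings are commutative. We work in the $\infty$-category $\Ei$ of \einf{}
$\Z$-algebras, with derived tensor products, and write $C^{*}X$ for
$C^{*}(X;\Z)$. A complex is \emph{coconnective} if its cohomology vanishes
in negative degrees. We write $C(K,S)$ for the ring of continuous functions
from $K$ to $S$. For $E$ in $\Ei$ put $C^{*}(X;E)=\lim_{X}E$. If $X$ is
finite type and $E$ is coconnective, then
\begin{equation}\label{basechange}
C^{*}X\otimes E\simeq C^{*}(X;E).
\end{equation}
Indeed, the chain complex of $X$ is a sum of the perfect complexes
$H_{n}(X)[n]$, and only finitely many of them contribute to each cohomology
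group of either side.

Through Section~\ref{secB}, $X$ and $Y$ denote finite type nilpotent
spaces.

\begin{defn}
For coconnective $E$ in $\Ei$, let $F(E)=F(X,Y;E)$ be the set of homotopy
classes of equivalences of $E$-algebras $C^{*}(Y;E)\to C^{*}(X;E)$.
\end{defn}

By \eqref{basechange}, $F$ is a functor of $E$, and $F(E)$ is a subset of
$\pi_{0}\Map_{\Ei}(C^{*}Y,C^{*}(X;E))$. As $X$ and $Y$ vary, these are the
morphism sets of a groupoid. We want to know when $F(R)$ is nonempty. The
rational part of the answer is proved in Section~\ref{secQ}.

\begin{thm}\label{rational}
On ordinary $\Q$-algebras, $F$ is represented by a countable $\Q$-algebra
$O=O(X,Y)$. If $E$ is a coconnective \einf{} $\Q$-algebra and
$\psi\in F(E)$, there is a ring homomorphism $h\colon O\to H^{0}E$ such
that, for every map $v\colon E\to D$ to an ordinary $\Q$-algebra, $v\circ h$
classifies $v_{*}\psi$.
\end{thm}

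Let $S_{p}=S_{p}(X,Y)$ be the set of homotopy classes of equivalences
$\pc X\to\pc Y$. Since $p$-completion does not change cochains with
coefficients in $\Z_{p}$, each $s\in S_{p}$ induces an element
$\varphi_{s}\in F(\Z_{p})$. Section~\ref{secP} shows that these elements vary
continuously.

\begin{thm}\label{families}
The sets $S_{p}(X,Y)$ have second countable profinite topologies for which
composition is continuous. If $K$ is a second countable profinite set and
$\sigma\colon K\to S_{p}$ is continuous, then there is an element of
$F(C(K,\Z_{p}))$ whose value at each $k\in K$ is $\varphi_{\sigma(k)}$.
\end{thm}

A \emph{geometric point of characteristic $p$} of a ring $R$ is a
homomorphism from $R$ to an algebraically closed field of characteristic
$p>0$. The next theorem, proved in Section~\ref{secbin}, is the source of
the rigidity in our results.

\begin{thm}\label{lifting}
For each ring $R$ there is a coconnective \einf{} algebra $\bB R$ with
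$H^{0}\bB R=\Bin(R)$, and for each geometric point $z$ of $R$ of
characteristic $p$ there is a map $\chi_{z}\colon\bB R\to\Z_{p}$, with the
following properties.
\begin{enumerate}
\item[(a)] An element $b$ of $\Bin(R)\otimes\Q$ lies in $\Bin(R)$ if
$\chi_{z}(b)\in\Z_{p}$ for every prime $p$ and every $z$ of characteristic
$p$.
\item[(b)] If $X\simeq_{R}Y$, then there is $\psi\in F(\bB R)$ such that each
$(\chi_{z})_{*}\psi$ is of the form $\varphi_{s}$ with $s\in S_{p}$.
\end{enumerate}
\end{thm}

\begin{defn}\label{defA}
Let $K_{p}\subset\Hom(O,\Q_{p})$ be the set of points classifying the
elements $\varphi_{s}\otimes\Q$ for $s\in S_{p}$. Regarding elements of $O$
as functions on these points, put
\[
A=A(X,Y)=\{f\in O : f(K_{p})\subset\Z_{p}\text{ for every }p\}.
\]
\end{defn}

The ring $A$ is countable, and it is binomial because each $\Z_{p}$ is. Half
of Theorem~\ref{B} follows at once.

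\begin{prop}\label{half}
If $X\simeq_{R}Y$, then there is a ring homomorphism $A\to\Bin(R)$, and hence
one $A\to R$.
\end{prop}

\begin{proof}
Take $\psi$ as in Theorem~\ref{lifting}(b). Applying Theorem~\ref{rational}
to $\bB R\otimes\Q$ gives $h\colon O\to\Bin(R)\otimes\Q$ such that every
$\chi_{z}\circ h$ belongs to $K_{p}$. By Theorem~\ref{lifting}(a), $h$
carries $A$ into $\Bin(R)$.
\end{proof}

The rest of Theorem~\ref{B} is proved in Section~\ref{secB}. For the
necessity of the torsor condition we prove the following in
Section~\ref{secreal}.

\begin{thm}\label{realization}
Let $\cP$ be a countable torsor with no point over $\Z$. There are simply
connected finite type spaces $X$ and $X'$, not weakly equivalent, such that
$X\simeq_{\Lambda}X'$ for every binomial ring $\Lambda$ with
$\cP(\Lambda)\neq\emptyset$.
\end{thm}

\begin{exam}\label{basic}
For coprime integers $a$ and $N>1$, let
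$\cP_{a,N}=\Spec\Z[y,(a+Ny)^{-1}]$. The formula $y\cdot g=y+g(a+Ny)$ makes
$\cP_{1,N}$ a group scheme and $\cP_{a,N}$ a countable torsor under it. This
torsor has a point over $\Z$ exactly when $a\equiv\pm1\pmod N$. In particular
$\cP_{2,5}$ has none, although it has a point over $\Z[\omega]$ for
$\omega=\frac{1+\sqrt5}{2}$, since $2+5(-\omega-1)=-\omega^{5}$.
\end{exam}

\begin{proof}[Proof of the Main Theorem]
If (ii) fails, apply Theorem~\ref{realization} with $\Lambda=\Bin(R)$ and
extend scalars along $\Bin(R)\to R$. This gives simply connected spaces
violating (i).

Assume (ii). Suppose that a prime $p$ is invertible in $R$. Since $\Z[1/p]$
is binomial, it maps to $\Bin(R)$. For a prime $N>p+1$, the torsor
$\cP_{p,N}$ then has the point $y=0$ over $\Bin(R)$ and no point over $\Z$,
a contradiction. So no prime is invertible in $R$.

Now let $X\simeq_{R}Y$. By Proposition~\ref{half}, $A$ maps to $\Bin(R)$ and
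to $R$, so no prime is invertible in $A$. By Theorem~\ref{B}, $\Spec A$ is a
countable torsor, and (ii) provides a homomorphism $A\to\Z$. By
Theorem~\ref{B} again, $X\simeq_{\Z}Y$. The Main Theorem of \cite{mandell}
shows that $X$ and $Y$ are weakly equivalent.
\end{proof}

\section{Binomial Rings and a Right Adjoint}\label{secbin}

In this section we prove Theorem~\ref{lifting}. Recall that $\Int(\Z)$ has
$\Z$-basis $\binom{x}{n}$, $n\geq0$, that it is the free binomial ring on
$x$, and that $\Int(\Z)/p=C(\Z_{p},\Fp)$ by Mahler's theorem; see
\cite{cc,elliott}. If $c\colon\Bin(R)\to R$ is the counit, then
$b\in\Bin(R)$ corresponds to the homomorphism $f\mapsto c(f(b))$.

We use two results from the literature. The first collects properties of
derived binomial rings from \cite{ksz}; see \S1.3 there for a summary and
\S3.2 for part (iii). The cosimplicial versions of (ii) and (iii) are in
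\cite{horel}.

\begin{thm}[Kubrak--Shuklin--Zakharov]\label{KSZ}
There is a presentable $\infty$-category $\DB$, with a conservative functor
$\DB\to\Ei$ preserving limits and colimits, which has the following
properties.
\begin{enumerate}
\item[(i)] Binomial rings form a full subcategory of $\DB$, and $\Z$ is
initial. In particular, $C^{*}X=\lim_{X}\Z$ is an object of $\DB$.
\item[(ii)] The objects $\Int(\Z)$ and $C^{*}K(\Z,n)$, for $n\geq1$, are free
on $x$ and on the fundamental class. That is, they corepresent the functors
$\Omega^{\infty}E$ and $\Omega^{\infty}(E[n])$ of $E\in\DB$.
\item[(iii)] For connected finite type nilpotent $X$, the natural map
$X\to\Map_{\DB}(C^{*}X,\Z)$ is an equivalence.
\end{enumerate}
\end{thm}

The second is the Main Theorem of \cite{padic}, in the generality of
Appendix~A there.

\begin{thm}[Mandell]\label{Mp}
If $k$ is an algebraically closed field of characteristic $p$ and $Y$ is
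connected, finite type, and nilpotent, then the natural map
$\pc Y\to\Map_{\Ei}(C^{*}Y,k)$ is an equivalence.
\end{thm}

Connectedness can be dropped in both statements. The cochains on a component
of $X$ are the pushout of $C^{*}X$ along a projection $\Z^{\pi_{0}X}\to\Z$,
and every homomorphism from $\Z^{\pi_{0}X}$ to $\Z$ or $k$ factors through
exactly one such projection.

By the adjoint functor theorem, $\DB\to\Ei$ has a right adjoint, which we
denote by $\bB$.

\begin{prop}\label{Bvalues}
Let $R$ be a ring.
\begin{enumerate}
\item[(a)] $\bB R$ is coconnective, and $H^{0}\bB R=\Bin(R)$.
\item[(b)] If $R$ is a $\Q$-algebra, the unit $R\to\bB R$ is an equivalence.
\item[(c)] If $k$ is algebraically closed of characteristic $p$, the map
$\Z_{p}\to\bB k$ adjoint to $\Z_{p}\to k$ is an equivalence. The natural map
$\pc Y\to\Map_{\DB}(C^{*}Y,\Z_{p})$ is an equivalence for every finite type
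nilpotent $Y$.
\end{enumerate}
\end{prop}

\begin{proof}
For (a), the space $\Omega^{\infty}\bB R\simeq\Map_{\Ei}(\Int(\Z),R)$ is the
set $\Hom(\Int(\Z),R)$. So $\bB R$ is coconnective, and the map
$\Bin(R)\to\bB R$ adjoint to $c$ is bijective on $H^{0}$.

For (b), the unit induces
$\Omega^{\infty}(R[n])\to\Map_{\Ei}(C^{*}K(\Z,n),R)$. This is an equivalence
for every $n\geq1$, because $C^{*}(K(\Z,n);\Q)$ is the free \einf{}
$\Q$-algebra on the fundamental class.

For (c), consider
\[
\pc Y\to\Map_{\DB}(C^{*}Y,\Z_{p})\to\Map_{\DB}(C^{*}Y,\bB k)
\simeq\Map_{\Ei}(C^{*}Y,k),
\]
where the first map corresponds to
$C^{*}Y\to C^{*}(Y;\Z_{p})\simeq C^{*}(\pc Y;\Z_{p})$. The composite is the
equivalence of Theorem~\ref{Mp}. For $Y=K(\Z,n)$ the first map is the
equivalence $K(\Z_{p},n)\to\Omega^{\infty}(\Z_{p}[n])$ given by the fundamental
class. Hence $\Omega^{\infty}(\Z_{p}[n])\to\Omega^{\infty}(\bB k[n])$ is an
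equivalence for every $n\geq1$, and $\Z_{p}\simeq\bB k$. It follows that the
first map is an equivalence for every $Y$.
\end{proof}

For a geometric point $z\colon R\to k$, define $\chi_{z}$ to be the map
$\bB R\to\bB k\simeq\Z_{p}$ in $\DB$. For $b\in\Bin(R)$, the image of
$\chi_{z}(b)$ in $k$ is $z(c(b))$.

\begin{lem}\label{divide}
Let $b\in\Bin(R)$. If $\chi_{z}(b)\in p\Z_{p}$ for every geometric point $z$ of
characteristic $p$, then $b\in p\Bin(R)$.
\end{lem}

\begin{proof}
Write $I=\Int(\Z)$, and let $I'$ be a second copy, made an $I$-algebra by
$j(f)(x)=f(px)$. Regard $b$ as a homomorphism $I\to R$. We must extend it
over $j$, since an extension $b'\colon I'\to R$ satisfies $pb'=b$ in $\Bin(R)$.

The ring $I[1/p]$ consists of the polynomials preserving $\Z_{\ell}$ for every
prime $\ell\neq p$, so $j[1/p]$ is an isomorphism. Modulo $p$, the map $j$ is
restriction of functions from $\Z_{p}$ to $p\Z_{p}$. This is localization at
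the idempotent $e=1-x^{p-1}$. By hypothesis the image of $x$ in $R/p$ lies in
every prime ideal, so the image of $e$ is a unit. The map
$R\to R\otimes_{I}I'$ to the derived tensor product is therefore an
equivalence after inverting $p$ and after tensoring with $\Fp$. So it is an
equivalence, and $I'\to H^{0}(R\otimes_{I}I')\cong R$ is the required
extension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lifting}]
For (a), write the element as $b_{0}/N$ with $b_{0}\in\Bin(R)$ and $N\geq1$
minimal. If a prime $p$ divides $N$, Lemma~\ref{divide} shows that $p$ divides
$b_{0}$, contradicting minimality.

For (b), note that $\bB$ preserves limits, so
$\bB(C^{*}(X;R))\simeq C^{*}(X;\bB R)$. Applying $\bB$ to an equivalence of
$R$-algebras gives an equivalence
\[
\psi\colon C^{*}(Y;\bB R)\to C^{*}(X;\bB R)
\]
in $\DB$ under $\bB R$. Its pushout along $\chi_{z}$ is an equivalence
$C^{*}(Y;\Z_{p})\to C^{*}(X;\Z_{p})$ in $\DB$ under $\Z_{p}$. By
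Proposition~\ref{Bvalues}(c), any such map is induced by a map
$s\colon X\to\Map_{\DB}(C^{*}Y,\Z_{p})\simeq\pc Y$. Reducing modulo $p$ shows
that $s$ is an isomorphism on mod $p$ cohomology, so it defines an element of
$S_{p}$.
\end{proof}

\section{Equivalences over Rational Algebras}\label{secQ}

In this section we prove Theorem~\ref{rational}. We model \einf{}
$\Q$-algebras by commutative differential graded algebras. The first
proposition is the description of homotopy automorphisms found in
\cite{sullivan,wilkerson,bl}. We include a proof because we need it over
arbitrary $\Q$-algebras.

\begin{prop}\label{representable}
On ordinary $\Q$-algebras, $F$ is represented by a countable $\Q$-algebra.
\end{prop}

\begin{proof}
An equivalence over $D$ induces an isomorphism
$D^{\pi_{0}Y}\to D^{\pi_{0}X}$. This splits $D$ into a finite product of
rings, over each of which the isomorphism comes from a bijection of
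components. So $F$ is represented by a finite disjoint union of finite
products of the schemes for pairs of components, once those exist. We may
therefore assume that $X$ and $Y$ are connected.

Let $M$ and $M'$ be minimal Sullivan models of $X$ and $Y$. They are finite
dimensional in each degree \cite{bg}. The set $F(D)$ consists of the homotopy
classes of $D$-linear multiplicative quasi-isomorphisms
$M'\otimes D\to M\otimes D$. Every such map is an isomorphism. Indeed, both
complexes are sums of shifts of $D$ and of contractible complexes, so the map
remains a quasi-isomorphism over each residue field of $D$. There it is an
isomorphism by minimality, and in each degree it is a map of finitely
generated free $D$-modules.

Let $M_{n}\subset M$ be the subalgebra generated in degrees at most $n$, let
$G_{n}$ be its linear algebraic group of automorphisms, and put
\[
\fn_{n}=\{[d,\theta] : \theta\in\Der^{-1}(M_{n})\}\subset\operatorname{Lie}G_{n}.
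\]
This is a Lie subalgebra stable under conjugation. Order the generators so
that the differential of each is a decomposable polynomial in the earlier
ones. Then $[d,\theta]$ is strictly triangular on indecomposables, and hence
nilpotent in each degree. So $N_{n}=\exp\fn_{n}$ is a closed normal unipotent
subgroup of $G_{n}$. A derivation of degree $-1$ extends from $M_{n}$ to
$M_{n+1}$, so $N_{n+1}(D)\to N_{n}(D)$ is surjective. Put
$N(D)=\lim N_{n}(D)$.

We claim that an automorphism $\alpha$ of $M\otimes D$ is homotopic to the
identity exactly when it lies in $N(D)$. Suppose that $\alpha\in N(D)$. The
kernels of the maps $\Der^{-1}(M_{n})\to\fn_{n}$ are finite dimensional, so
they form a Mittag-Leffler tower, and this remains true after tensoring with
$D$. Hence $\alpha=\exp[d,\theta]$ for a derivation $\theta$ of $M\otimes D$,
and $\exp[d,t\theta]$ on $M\otimes D[t,dt]$ gives a homotopy.

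Conversely, write a homotopy as $\alpha_{t}+dt\,h_{t}$, with $\alpha_{0}=1$
and $\alpha_{1}=\alpha$. Then $\partial_{t}\alpha_{t}=dh_{t}+h_{t}d$. So the
endomorphism $\alpha_{t}$ of $M\otimes D[t]$ is the identity on cohomology,
and is therefore an automorphism. Now $\alpha_{t}^{-1}h_{t}$ is a derivation
of degree $-1$, and
\[
\alpha_{t}^{-1}\partial_{t}\alpha_{t}=[d,\alpha_{t}^{-1}h_{t}].
\]
It follows that the image of $\alpha_{t}$ in a faithful representation of
$G_{n}/N_{n}$ has derivative zero, and so is the identity. This proves the
claim.

Let $T_{n}$ be the scheme of isomorphisms $M'_{n}\to M_{n}$. If some $T_{n}$ is
empty, then the zero ring represents $F$. Otherwise $T_{n}$ is a
$G_{n}$-torsor, and $P_{n}=N_{n}\backslash T_{n}$ is an affine $\Q$-scheme of
finite type. Torsors under unipotent groups over affine $\Q$-schemes are
trivial, so $P_{n}(D)=N_{n}(D)\backslash T_{n}(D)$. Since the maps in the tower
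$N_{n}(D)$ are surjective,
\[
F(D)=N(D)\backslash\lim T_{n}(D)\cong\lim P_{n}(D).
\]
The colimit of the coordinate rings of the $P_{n}$ represents $F$.
\end{proof}

The next lemma is a form of descent for affine stacks, in the sense of To\"en
\cite{champs}. Its proof uses the notion of flatness for coconnective algebras
found in \cite[\S4]{lurie}.

\begin{lem}\label{descent}
Let $E$ be a coconnective \einf{} $\Q$-algebra. Suppose given an element
$a(v)\in D$ for each homotopy class of maps $v\colon E\to D$ to an ordinary
$\Q$-algebra, naturally in $D$. Then there is a unique $a\in H^{0}E$ with
$a(v)=v(a)$ for all $v$.
\end{lem}

\begin{proof}
Call an $E$-module $L$ \emph{coflat} if $L\otimes_{E}-$ preserves coconnective
modules. The modules $E[-i]$ for $i\geq0$ are coflat, and coflat modules are
closed under sums, extensions, and filtered colimits. Call an algebra map
$E\to E'$ a \emph{cover} if its cofiber $E'/E$ is coflat. In that case $E'$ is
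coconnective, and $H^{0}L\to H^{0}(E'\otimes_{E}L)$ is injective for every
coconnective $L$. Covers are closed under composition and under sequential
colimits.

Every $E$ has a cover by an ordinary algebra. To see this, adjoin free
generators whose differentials represent all the cohomology classes of
positive degree. These generators have nonnegative degree, so the filtration
by word length shows that the result is a cover. Repeat this countably many
times and take the colimit.

Fix a cover $u\colon E\to C$ with $C$ ordinary, and let $v\colon E\to D$ be any
map to an ordinary algebra. Then $C\otimes_{E}D$ is coconnective. Choosing an
ordinary cover of it and using naturality, we find that
\[
a(u)\otimes1=1\otimes a(v)\quad\text{in }H^{0}(C\otimes_{E}D).
\]
For $v=u$, this shows that the image of $a(u)$ in $H^{0}(C/E)$ dies in
$H^{0}((C/E)\otimes_{E}C)$, and so is zero. Hence $a(u)=u(a)$ for a unique
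$a\in H^{0}E$. For general $v$ we obtain $1\otimes v(a)=1\otimes a(v)$. Since
$D\to H^{0}(C\otimes_{E}D)$ is injective, $v(a)=a(v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rational}]
Let $O$ be the algebra of Proposition~\ref{representable}. Given
$\psi\in F(E)$ and $f\in O$, apply Lemma~\ref{descent} to the elements
$f(v_{*}\psi)$, and call the result $h(f)$. The uniqueness statement shows that
$h$ is a ring homomorphism.
\end{proof}

\section{The Proof of Theorem~\ref{families}}\label{secP}

The topology we need is Sullivan's profinite topology on homotopy classes
\cite{genetics}. Call a space \emph{$p$-finite} if it has finitely many
components, each with finitely many nontrivial homotopy groups, all of them
finite $p$-groups. Postnikov truncations of the Bousfield--Kan tower \cite{bk}
give a tower of $p$-finite spaces $Y_{j}$ under $Y$ with
\[
\pc Y\simeq\lim Y_{j},\qquad \colim H^{*}(Y_{j};\Fp)\cong H^{*}(Y;\Fp).
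\]
If $W$ is $p$-finite, induction up a principal refinement of its Postnikov
tower shows that $\colim\,[Y_{j},W]=[Y,W]=[\pc Y,W]$, and that $\Map(X,W)$ has
finitely many components and finite homotopy groups. The relevant
$\lim^{1}$ terms vanish, so
\[
[\pc X,\pc Y]=[X,\pc Y]=\lim\,[X,Y_{j}]
\]
is a second countable profinite set. Its topology is the coarsest one for
which composition with each map from $\pc Y$ to a $p$-finite space is locally
constant.

Composition is continuous. For if $w$ is a map to a $p$-finite space, then the
conditions $wg=wg_{0}$ and $(wg_{0})f=(wg_{0})f_{0}$ define a neighborhood of
$(g_{0},f_{0})$ on which $wgf=wg_{0}f_{0}$. The subset $S_{p}$ is closed, since
it consists of the maps that are bijective on each of the finite groups
$H^{n}(-;\Fp)$. This proves the first assertion.

Now let $\sigma\colon K\to S_{p}$ be continuous. Write $K$ as the limit of a
tower of finite quotients $K(j)$ such that $K\to[X,Y_{j}]$ factors through
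$K(j)$. We get maps $K(j)\times X\to Y_{j}$ that commute with the transition
maps up to homotopy. A choice of these homotopies makes them a map of towers.
It induces maps in $\Ei$, natural in $n$,
\begin{multline*}
C^{*}(Y;\Z/p^{n})\simeq\colim_{j}C^{*}(Y_{j};\Z/p^{n})\\
\to\colim_{j}C^{*}(K(j)\times X;\Z/p^{n})\simeq C^{*}(X;C(K,\Z/p^{n})).
\end{multline*}
Passing to the limit over $n$ and restricting to $C^{*}Y$ gives a map
$C^{*}Y\to C^{*}(X;C(K,\Z_{p}))$. Its value at $k\in K$ is induced by a map
$X\to\lim Y_{j}$ in the class $\sigma(k)$.

It remains to see that the $C(K,\Z_{p})$-linear extension of this map is an
equivalence. Its source and target are $p$-complete, so we may reduce modulo
$p$. In each degree of cohomology we then have a map of finitely generated
free $C(K,\Fp)$-modules. It is an isomorphism at every point of
$K=\Spec C(K,\Fp)$, and so it is an isomorphism. \qed

\section{The Proof of Theorem~\ref{B}}\label{secB}

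By Proposition~\ref{half}, it remains to show that $F(A)$ is nonempty and to
construct the torsor structure. We first compute the rationalization and the
completions of $A$. Give $K_{p}$ the topology of pointwise convergence on $O$.

We use the following observation twice. Given elements of $F(R_{i})$ for a
family of rings $R_{i}$, their product is an element of $F(\prod R_{i})$,
because $C^{*}(X;-)$ preserves products.

\begin{lem}\label{structure}
The following statements hold.
\begin{enumerate}
\item[(a)] $A\otimes\Q=O$.
\item[(b)] $K_{p}$ is a second countable profinite set, and the surjection
$S_{p}\to K_{p}$ is continuous and has a continuous section.
\item[(c)] Evaluation gives an isomorphism $A/p\cong C(K_{p},\Fp)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\Pi=\prod_{p}C(S_{p},\Z_{p})$. Theorem~\ref{families}, applied to the
identity maps of the $S_{p}$, gives an element of $F(\Pi)$. Its rationalization
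is classified by a homomorphism $O\to\Pi\otimes\Q$, whose value at $s\in S_{p}$
classifies $\varphi_{s}\otimes\Q$. So each $f\in O$ is continuous on $S_{p}$,
and one positive integer clears the denominators of its values for all $p$ at
once. This proves (a) and the continuity of $S_{p}\to K_{p}$. It follows that
$K_{p}$ is a compact subspace of a countable power of $\Q_{p}$, and so is second
countable and profinite.

The group $S_{p}(X,X)$ is compact with continuous multiplication, and so is a
profinite group. If $S_{p}$ is nonempty, it is a torsor under this group. The
map $s\mapsto\varphi_{s}\otimes\Q$ respects composition, so $K_{p}$ is
homeomorphic to the quotient of $S_{p}(X,X)$ by the closed kernel of
$S_{p}(X,X)\to F(X,X;\Q_{p})$. The quotient map from a profinite group to the
cosets of a closed subgroup has a continuous section \cite[I.1.2]{serreG}. This
proves (b).

If $f\in A$ and $f(K_{p})\subset p\Z_{p}$, then $f/p\in A$. So
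$A/p\to C(K_{p},\Fp)$ is injective. By (a), two distinct points of $K_{p}$ are
separated by some $f\in A$. By Mahler's theorem they are then separated modulo
$p$ by some $\binom{f}{n}$. A subring of $C(K_{p},\Fp)$ that separates points is
the whole ring, which proves (c).
\end{proof}

\begin{prop}
The set $F(A)$ is nonempty.
\end{prop}

\begin{proof}
Let $\hat A=\prod_{p}C(K_{p},\Z_{p})$. The map $A\to\hat A$ is a map of torsion
free rings, and by Lemma~\ref{structure}(c) it is an isomorphism modulo every
prime. Its cofiber is therefore rational, and
\begin{equation}\label{square}
A\simeq O\times_{\hat A\otimes\Q}\hat A
\end{equation}
is a homotopy pullback.

Choose continuous sections $K_{p}\to S_{p}$. Theorem~\ref{families} turns them
into an element of $F(\hat A)$. We also have the universal element of $F(O)$.
The images of these two elements in
$F(\hat A\otimes\Q)=\Hom(O,\hat A\otimes\Q)$ agree: after evaluation at any
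$k\in K_{p}$ both give the point $k$, and these evaluations are jointly
injective on $\hat A\otimes\Q$.

The functor $\Map_{\Ei}(C^{*}Y,C^{*}(X;-))$ preserves pullbacks, so the two
elements come from a single map $C^{*}Y\to C^{*}(X;A)$. Its $A$-linear
extension becomes an equivalence over $O$ and over $\hat A$. By \eqref{square}
it is an equivalence.
\end{proof}

Thus a homomorphism $A\to R$ gives $X\simeq_{R}Y$, and the first assertion of
Theorem~\ref{B} is proved.

For the second, let $O'$, $K'_{p}$, $A'$ be the data for another pair of spaces.
We claim that
\[
A\otimes A'=\{f\in O\otimes O' : f(K_{p}\times K'_{p})\subset\Z_{p}
\text{ for every }p\}.
\]
The left side is torsion free and is contained in the right. Write an element of
the right side as $g/N$ with $g\in A\otimes A'$ and $N\geq1$ minimal. If $p$
divides $N$, then $g$ vanishes in
$(A\otimes A')/p=C(K_{p}\times K'_{p},\Fp)$, contradicting minimality. This
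proves the claim.

By Yoneda's lemma, the schemes $\Spec O(X,Y)$ are the morphism schemes of a
groupoid over $\Q$. Composition, inversion, and the identities respect the
subsets $K_{p}$. By the claim, and because a rational number lying in every
$\Z_{p}$ is an integer, these structure maps extend to the schemes
$\Spec A(X,Y)$ over $\Z$. The groupoid axioms continue to hold, since all the
rings are torsion free. Hence $\cG=\Spec A(X,X)$ is a flat affine group scheme
acting on $\cP=\Spec A(X,Y)$, and $\cP\times\cG\to\cP\times\cP$ is an
isomorphism. If no prime is invertible in $A(X,Y)$, then $\cP$ is faithfully
flat. This completes the proof of Theorem~\ref{B}. \qed

\section{The Proof of Theorem~\ref{realization}}\label{secreal}

We pass from a torsor to a pair of graded rings, and from graded rings to
two-stage Postnikov systems. In this section a \emph{graded ring} is a
commutative ring $\Gamma=\bigoplus_{n\geq0}\Gamma_{n}$ with $\Gamma_{0}=\Z$ and
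each $\Gamma_{n}$ finitely generated and free.

\begin{lem}\label{rees}
Let $\cP$ be a countable torsor with no point over $\Z$. There are graded rings
$\Gamma$ and $\Gamma'$, with $\Gamma_{1}=\Z t$ and $\Gamma'_{1}=\Z t'$, such that:
\begin{enumerate}
\item[(a)] $\Gamma\otimes\Lambda\cong\Gamma'\otimes\Lambda$ as graded
$\Lambda$-algebras whenever $\cP(\Lambda)\neq\emptyset$;
\item[(b)] there is a graded homomorphism $\Gamma\to\Z[u]$ with $t\mapsto u$;
\item[(c)] there is no graded homomorphism $\Gamma'\to\Z[u]$ with
$t'\mapsto\pm u$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $H$ be the coordinate ring of the group scheme $\cG$, with $\cG$ acting by
left translation. Every finitely generated subgroup of $H$ is contained in a
finitely generated subrepresentation \cite[\S1.5]{serreR}. Since $H$ is
countable, we can inductively choose finitely generated subrepresentations
$L_{n}$, with union $H$, such that $L_{0}=L_{1}=\Z\cdot1$ and
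$L_{i}L_{j}\subset L_{i+j}$. They are free because $H$ is torsion free.

Let $\Gamma=\bigoplus L_{n}$ be the Rees ring, with $t=1\in L_{1}$. Then $\cG$
acts on $\Gamma$ fixing $t$, and $\Gamma/(t-1)=H$. The counit of $H$ gives (b).

Let $\Gamma'$ be the twist of $\Gamma$ by $\cP$, defined by faithfully flat
descent. Its graded pieces are finitely generated projective, and hence free.
A point of $\cP$ trivializes the twist, which gives (a). The invariant element
$t$ gives a generator $t'$ of $\Gamma'_{1}$, and $\Gamma'/(t'-1)$ is the twist of
$H$, namely the coordinate ring of $\cP$. Given a homomorphism as in (c),
setting $u=\pm1$ would produce a point of $\cP$ over $\Z$.
\end{proof}

For a graded ring $\Gamma$, put
\[
W=\prod_{n\geq1}K(\Gamma_{n}^{\vee},2n),\qquad
V=\prod_{i,j\geq1}K((\Gamma_{i}\otimes\Gamma_{j})^{\vee},2i+2j).
\]
Elements $a\in\Gamma_{n}$ and $a\otimes b\in\Gamma_{i}\otimes\Gamma_{j}$ give
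tautological classes $[a]\in H^{2n}W$ and $[a\otimes b]\in H^{2i+2j}V$. Define
$\kappa\colon W\to V$ by
\begin{equation}\label{kappa}
\kappa^{*}[a\otimes b]=[a][b]-[ab],
\end{equation}
and let $X_{\Gamma}$ be its homotopy fiber. This space is simply connected and
finite type. The assignment $a\mapsto[a]$ is a graded ring homomorphism
$\Gamma\to H^{2*}X_{\Gamma}$. It is an isomorphism $\Gamma_{1}\to H^{2}X_{\Gamma}$,
because $V$ is $3$-connected.

\begin{lem}\label{invariance}
If $\Lambda$ is binomial and $\Gamma\otimes\Lambda\cong\Gamma'\otimes\Lambda$ as
graded $\Lambda$-algebras, then $X_{\Gamma}\simeq_{\Lambda}X_{\Gamma'}$.
\end{lem}

\begin{proof}
By Theorem~\ref{KSZ}(ii), the K\"unneth theorem, and passage to the colimit over
finite subproducts, $C^{*}W$ is the free object of $\DB$ on
$\bigoplus_{n\geq1}\Gamma_{n}[-2n]$. So for $E$ in $\DB$ under $\Lambda$,
homotopy classes of maps $C^{*}(W;\Lambda)\to E$ under $\Lambda$ correspond to
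families of $\Lambda$-linear maps $\Gamma_{n}\otimes\Lambda\to H^{2n}E$. The
analogous statement holds for $V$.

The Eilenberg--Moore theorem \cite[\S4]{mandell} and \eqref{basechange} identify
$C^{*}(X_{\Gamma};\Lambda)$ with the pushout of
\[
\Lambda\longleftarrow C^{*}(V;\Lambda)\xrightarrow{\ \kappa^{*}\ }C^{*}(W;\Lambda).
\]
By freeness, the given isomorphism induces equivalences from the middle and
right terms to the corresponding terms for $\Gamma'$. Because it is
multiplicative, \eqref{kappa} shows that these commute with $\kappa^{*}$ up to
homotopy. They commute with the maps to $\Lambda$ up to homotopy because
$\Lambda$ has no cohomology in positive degrees. Choosing the two homotopies
gives an equivalence of diagrams, and hence of pushouts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{realization}]
Take $\Gamma$ and $\Gamma'$ from Lemma~\ref{rees}, and let $X=X_{\Gamma}$ and
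$X'=X_{\Gamma'}$. Lemma~\ref{invariance} gives the required equivalences of
cochains.

The homomorphism $\Gamma\to\Z[u]=H^{2*}\mathbb{C}P^{\infty}$ defines a map
$\mathbb{C}P^{\infty}\to W$ whose composite with $\kappa$ is null. It lifts to a
map $\mathbb{C}P^{\infty}\to X$ that is an isomorphism on $H^{2}$. If $X$ and $X'$
were weakly equivalent, there would be such a map to $X'$ as well. The composite
$\Gamma'\to H^{2*}X'\to\Z[u]$ would then contradict Lemma~\ref{rees}(c).
\end{proof}

\section{The Proof of Theorems~\ref{A} and~\ref{C}}

Theorem~\ref{A} comes down to computing $\Bin(R)$. The arithmetic input is the
following consequence of the theorems of Jordan and Chebotarev: an irreducible
polynomial in $\Z[x]$ with a root in $\Fp$ for all but finitely many $p$ has
degree one \cite{serreJ}.

\begin{lem}\label{arith}
Let $R$ be a domain of characteristic zero that is either integral over a
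finitely generated subring, or a subring of $\bar\Q$ in which no prime is
invertible. Then $\Bin(R)$ is a subring of $\Q$.
\end{lem}

\begin{proof}
Let $r\in\Bin(R)\subset R$. Since $(x^{p}-x)/p\in\Int(\Z)$, every geometric point
of $R$ sends $r$ into the prime field.

In the first case, choose a finitely generated subring $R_{0}$, containing $r$,
over which $R$ is integral. Every geometric point of $R_{0}$ extends to $R$. By
\cite[5.23]{am}, there is a nonzero $a\in\Z[r]$ such that each geometric point of
$\Z[r]$ not killing $a$ extends to $R_{0}$. If $r$ were transcendental, we could
choose such a point sending $r$ outside the prime field. So $r$ is algebraic. The
same result, applied to $\Z\subset R_{0}$, shows that $R$ has geometric points of
all but finitely many characteristics.

In both cases, then, $r$ is algebraic and its primitive minimal polynomial has a
root in $\Fp$ for all but finitely many $p$. Hence $r\in\Q$.
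\end{proof}

\begin{prop}\label{rigid}
Suppose that no prime is invertible in $R$. If $R$ is as in
Theorem~\ref{A}{\rm(a)}, or is finitely generated with connected spectrum, then
$\Bin(R)=\Z$.
\end{prop}

\begin{proof}
The first case follows from Lemma~\ref{arith}, since $\Z$ is the only subring of
$\Q$ with no invertible prime.

Let $R$ be finitely generated and connected, let $b\in\Bin(R)$, and let $\fq$ be a
minimal prime ideal. If $R/\fq$ has characteristic zero, the image $b_{\fq}$ of
$b$ in $\Bin(R/\fq)$ is a rational number by Lemma~\ref{arith}. If $R/\fq$ has
characteristic $p$, then
\[
\Bin(R/\fq)=\Hom(C(\Z_{p},\Fp),R/\fq)=\Z_{p},
\]
and $b_{\fq}$ is a $p$-adic integer. In either case $\chi_{z}(b)=b_{\fq}$ for
every geometric point $z$ on the irreducible component defined by $\fq$.

Some component has characteristic zero, since otherwise a positive integer would
vanish in $R$ and almost all primes would be invertible. Let $q\in\Q$ be the value
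of $b$ on it. Two components that meet have a common closed point, whose residue
field is finite. Following chains of components in the connected space $\Spec R$,
we conclude that $\chi_{z}(b)=q$ for every $z$. Every prime occurs as the
characteristic of some $z$, so $q\in\Z$.

For $n\geq1$, the element $\binom{b-q}{n}$ is killed by every $\chi_{z}$. By
Theorem~\ref{lifting}(a), it is divisible in $\Bin(R)$ by every positive integer.
Its image in $R$ is therefore zero, because a finitely generated ring embeds in
the product of its finite quotients, by Krull's intersection theorem. So the
homomorphism $\Int(\Z)\to R$ corresponding to $b-q$ kills $\binom{x}{n}$ for all
$n\geq1$. Thus $b=q$.
\end{proof}

The counterexamples are the familiar complexes with two cells from the study of
the genus; compare \cite{molnar}.

\begin{lem}\label{twocell}
For any primes $p_{1},\dots,p_{m}$ there are simply connected complexes $X$ and
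$Y$, each a sphere with one cell attached, that are not weakly equivalent but
satisfy $X\simeq_{\Z[1/p_{i}]}Y$ for every $i$.
\end{lem}

\begin{proof}
Choose an odd prime $\ell$ different from all the $p_{i}$. For large $r$, each
$p_{i}$ has order divisible by $\ell$ in the cyclic group $(\Z/\ell^{r})^{\times}$.
So an element $k$ of order $\ell$ in this group is a power of every $p_{i}$. The
image of $J$ contains an element $\alpha$ of order $\ell^{r}$ \cite{adams}.
Represent it by a map between spheres in the stable range, and let $X$ and $Y$ be
the mapping cones of $\alpha$ and $k\alpha$.

If $k\equiv p_{i}^{a}\pmod{\ell^{r}}$, there is a map $Y\to X$ of degree one on the
bottom cell and degree $p_{i}^{a}$ on the top cell. It is an isomorphism on
cohomology with coefficients in $\Z[1/p_{i}]$. A homotopy equivalence would force
$k\alpha=\pm\alpha$, which is impossible because $k$ has odd order $\ell$.
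\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
If $\Bin(R)=\Z$, then $R$ detects homotopy types by the Main Theorem. So (a)
follows from Proposition~\ref{rigid} and Lemma~\ref{twocell}.

For (b), write $R$ as a finite product of connected rings $R_{i}$. The scheme
$\Spec R_{i}$ maps onto $\Spec\Z$ exactly when no prime is invertible in $R_{i}$.
If this holds for some $i$, then $R_{i}$ detects homotopy types by
Proposition~\ref{rigid}, and so does $R$, which maps to it. Otherwise choose a prime
$p_{i}$ invertible in each $R_{i}$. The spaces of Lemma~\ref{twocell} have
equivalent cochains over every $R_{i}$, and hence over $R$.
\end{proof}

\begin{exam}\label{pid}
Choose units $\tau_{p}\in\Z_{p}$, transcendental over $\Q$ and with
$\tau_{5}\equiv2\pmod5$, so that for each nonzero $f\in\Z[x]$ the value
$f(\tau_{p})$ is a unit for almost all $p$. This is possible: enumerate the nonzero
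polynomials, and note that for each $n$ and all large $p$ some element of
$\Fp^{\times}$ is a root of none of the first $n$. Let
\[
R=\{r\in\Q(x) : r(\tau_{p})\in\Z_{p}\text{ for every }p\}.
\]
Each nonzero $r\in R$ is a unit times the integer $\prod_{p}p^{v_{p}(r(\tau_{p}))}$.
So $R$ is a principal ideal domain whose maximal ideals are the ideals $pR$, with
residue fields $\Fp$. It is binomial, and $y=(x-2)/5$ is a point of $\cP_{2,5}$ over
$R=\Bin(R)$. By the Main Theorem, $R$ does not detect homotopy types.
\end{exam}

\begin{proof}[Proof of Theorem~\ref{C}]
We first construct a map $\bB R\to\Z$ in $\DB$. Since $\Bin(R)=\Z$, no prime is
invertible in $R$. Choosing one geometric point of each characteristic gives a map
$\bB R\to\prod_{p}\Z_{p}=\hat\Z$ in $\DB$.

The algebra $\bB R\otimes\Q$ is coconnective with $H^{0}=\Q$, so it has a Sullivan
model with generators in positive degrees. For every ordinary $\Q$-algebra $D$, the
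space $\Map_{\Ei}(\bB R,D)$ is therefore nonempty and connected. By
Proposition~\ref{Bvalues}(b), the same is true of $\Map_{\DB}(\bB R,D)$. So there is
a map $\bB R\to\Q$ in $\DB$, and the two resulting maps to $\hat\Z\otimes\Q$ are
homotopic. A choice of homotopy gives a map to the pullback
$\Q\times_{\hat\Z\otimes\Q}\hat\Z\simeq\Z$ in $\DB$.

For an \einf{} $R$-algebra $E$, use this map to define
\[
\Psi(E)=\bB E\otimes_{\bB R}\Z,\qquad U(E)=\Map_{\DB}(\Psi(E),\Z),
\]
where the pushout is formed in $\DB$. For finite type $X$, the fact that $\bB$
preserves limits and \eqref{basechange} give natural equivalences in $\DB$ under
$\bB R$,
\[
\bB(C^{*}(X;R))\simeq C^{*}(X;\bB R)\simeq C^{*}X\otimes\bB R.
\]
Hence $\Psi(C^{*}(X;R))\simeq C^{*}X$ naturally in $\DB$. When $X$ is also nilpotent,
Theorem~\ref{KSZ}(iii) gives $U(C^{*}(X;R))\simeq X$.
\end{proof}

\end{document}
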